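\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Xb}{\overline{\boldsymbol{X}}}
\newcommand{\Pb}{\overline{\boldsymbol{P}}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\xb}{\overline{\boldsymbol{x}}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
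\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\zero}{\boldsymbol{0}}

\title{A Path-Length Analysis of Scalable First-Order\\ Interior Point Trust Region Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Su, Zhang, Huang, Li, and Ye recently showed that a first-order interior point trust region (IPTR) method finds a $2\varepsilon$-KKT point of a nonconvex program with $n$ nonnegative variables and $m$ linear equations in time $\tO(nm^{\omega-1}+nm/\varepsilon^2)$. Their proof combines a perturbation bound for oblique projectors, a multiscale update schedule, and fast low-rank inverse maintenance. We obtain the same guarantee without any of these tools. Our variant of the method keeps its scaling accurate only to a factor of two. Its trajectory has length $\cO(1/\varepsilon)$, and the number of rank-one corrections it needs is at most four times the square of this length. The argument removes one assumption and all logarithmic factors. We also give a short proof for the unmodified algorithm, and reduce the time for finding second-order KKT points from $\tO(nm^{\omega-1}/\varepsilon^{1.5}+nm/\varepsilon^2)$ to $\tO(nm^{\omega-1}+nm/\varepsilon^2)$.
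\end{abstract}

\section{Introduction}

We study the linearly constrained problem
\begin{equation}
\label{eq:prob}
\min_{\x\in\R^n}\ f(\x)\qquad \mathrm{s.t.}\quad \A\x=\boldsymbol{b},\ \x\ge\zero,
\end{equation}
where $\A\in\R^{m\times n}$ has rank $m<n$. The objective may be nonconvex. It is continuous for $\x\ge\zero$, but derivatives are required only for $\x>\zero$. The goal is a point that approximately satisfies the Karush--Kuhn--Tucker (KKT) conditions.

The first-order interior point trust region (IPTR) method of Haeser, Liu, and Ye~\cite{HLY} reaches such a point in $\cO(1/\varepsilon^2)$ iterations. Each iteration projects onto a new subspace at cost $\cO(nm^{\omega-1})$, where $\omega$ is an exponent for which $m\times m$ matrices can be multiplied and inverted in $\cO(m^\omega)$ operations. The main theorem of Su, Zhang, Huang, Li, and Ye~\cite[Theorem~1]{SZHLY} shows that this cost need only be paid once. Suppose that the scaled gradient of $f$ is $l$-Lipschitz and the scaled gradient of the barrier potential is bounded. Then their method finds a $2\varepsilon$-KKT point or an $\varepsilon$-optimal point with $\cO(l\Delta/\varepsilon^2)$ gradient evaluations, where $\Delta$ is the initial optimality gap, in time $\tO(nm^{\omega-1}+nm/\varepsilon^2)$.\footnote{We follow the conventions of~\cite{SZHLY}. Time counts arithmetic operations outside the oracle for $f$, the starting point is given, and $\tO$ hides logarithmic factors. Problem constants that are not displayed in a bound are treated as fixed. A factor $l$ stands for $\Theta(l+1)$, since the explicit iteration count in~\cite{SZHLY} is proportional to $l+2\varepsilon+2$.} The purpose of this paper is to prove this result by elementary means.

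\subsection{Our contributions}

\paragraph{Main results}
We prove three statements, which Table~\ref{tab:results} compares with earlier bounds.
\begin{enumerate}
\item \textbf{An elementary proof of the first-order guarantee.} Theorem~\ref{thm:main} obtains the guarantee of~\cite[Theorem~1]{SZHLY} with a simplified algorithm. It needs no bound on the gradient and loses no logarithmic factors. The complete proof consists of the preliminaries and Sections~\ref{sec:update} and~\ref{sec:descent}.
\item \textbf{A short proof for the original algorithm.} Theorem~\ref{thm:original} covers the step and update rule of~\cite{SZHLY} as they stand. One orthogonality relation replaces the projector perturbation bound and the case analysis.
\item \textbf{Second-order KKT points with one matrix inversion.} Theorem~\ref{thm:second} applies the first argument to negative-curvature steps and improves the running time of~\cite[Theorem~5]{SZHLY}.
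\end{enumerate}

\begin{table}[htb]
\centering
\begin{tabular}{cccc}
\toprule
\textbf{Criterion} & \textbf{Result} & \textbf{Gradient bound needed} & \textbf{Time}\\
\midrule
$2\varepsilon$-KKT & \cite[Theorem 1]{SZHLY} & yes & $\tO(nm^{\omega-1}+nm/\varepsilon^2)$\\
$2\varepsilon$-KKT & Theorem~\ref{thm:main} & no & $\cO(nm^{\omega-1}+nm/\varepsilon^2)$\\
\midrule
$(2\varepsilon,\sqrt\varepsilon)$-KKT2 & \cite[Theorem 5]{SZHLY} & yes & $\tO(nm^{\omega-1}/\varepsilon^{1.5}+nm/\varepsilon^2)$\\
$(2\varepsilon,\sqrt\varepsilon)$-KKT2 & Theorem~\ref{thm:second} & no & $\tO(nm^{\omega-1}+nm/\varepsilon^2)$\\
\bottomrule
\end{tabular}
\caption{Running times of IPTR methods that use no Hessian information.}
\label{tab:results}
\end{table}

\paragraph{Techniques}
Like~\cite{SZHLY}, we store an outdated copy $\xb$ of the iterate $\x$ together with the inverse of $\A\Xb^2\A^\top$. The direction in~\cite{SZHLY} mixes the two scalings $\X$ and $\Xb$, and it is analyzed as a perturbation of the exact direction. This calls for a bounded gradient and for relative accuracy $\cO(\varepsilon)$ in $\xb$. To maintain that accuracy, they use a dyadic schedule, block updates, and the inequality $\omega<2.5$.

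Two observations avoid all of this. First, we pose the trust-region subproblem entirely in the scaling $\Xb$ and solve it exactly. No perturbation arises, and accuracy within a factor of two suffices.

Second, each step lowers the potential by $\varepsilon/4$ times its length, so the whole trajectory has length $\cO(1/\varepsilon)$. A coordinate must travel a constant distance between refreshes. The vector of refresh counts therefore has Euclidean norm $\cO(1/\varepsilon)$. Its entries are integers, so their sum is at most the sum of their squares, which is $\cO(1/\varepsilon^2)$. We can thus afford a separate rank-one update for every refresh.

\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:first} proves the first-order results, and Section~\ref{sec:second} treats second-order points.

\paragraph{Notation}
We write $\X=\mathrm{diag}(\x)$ and $\Xb=\mathrm{diag}(\xb)$. The all-ones vector is $\be$, and $\|\cdot\|$ is the Euclidean or spectral norm. The strictly feasible set is $\Omega^\circ=\{\x>\zero:\A\x=\boldsymbol{b}\}$, and $f^*>-\infty$ is the optimal value of~\eqref{eq:prob}. Inequalities, absolute values, and logarithms of vectors are taken entrywise.

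\subsection{Related work}

\paragraph{Approximate KKT points}
The closest work is~\cite{SZHLY}, and we know of no other proof of its time bound. The optimality notions, the potential, the KKT certificate, and the descent argument with exact scaling come from~\cite{HLY}. Other barrier methods for nonconvex problems include the Hessian barrier algorithms of~\cite{BMSS,DS} and the Newton-CG methods of~\cite{OW,HL}. The latter use Hessian--vector products. Finding negative curvature from gradient differences is an idea of~\cite{XJY,AL,ZL}, which~\cite{SZHLY} adapted to problem~\eqref{eq:prob}.

\paragraph{Interior point methods with outdated scalings}
Keeping a constant-factor approximation of the scaling, and repairing it by rank-one updates, is Karmarkar's partial updating~\cite{Kar}. See~\cite{BA,SZ} for later variants. The principle that $k$ short steps can substantially move only $\cO(k^2)$ coordinates is also known. It underlies fast linear programming algorithms~\cite{Vai,CLS} and the schedule of Lee and Vempala~\cite{LV} used in~\cite{SZHLY}. What we add is that for problem~\eqref{eq:prob} a quadratic count of this kind can be applied just once, to the entire run.

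\section{Preliminaries}
\label{sec:prelim}

\subsection{Approximate KKT points and a certificate}

For problem~\eqref{eq:prob}, the definitions of~\cite{HLY} take the following form.

\begin{definition}
A point $\x\in\Omega^\circ$ is an $\varepsilon_1$-KKT point if some $\bv\in\R^m$ and $\bs\ge\zero$ satisfy $\|\nabla f(\x)+\A^\top\bv-\bs\|_\infty\le\varepsilon_1$ and $\X\bs\le\varepsilon_1\be$. It is an $(\varepsilon_1,\varepsilon_2)$-KKT2 point if, in addition, $\nabla^2f(\x)+\mathrm{diag}(\boldsymbol{\theta})+\varepsilon_2\I$ is positive semidefinite on $\ker\A$ for some $\boldsymbol{\theta}\ge\zero$ with $\X^2\boldsymbol{\theta}\le\varepsilon_2\be$.
\end{definition}

\begin{lemma}
\label{lem:cert}
Let $\x\in\Omega^\circ$ and $\mu>0$. If $\|\X(\nabla f(\x)+\A^\top\bv)-\mu\be\|\le\mu$ for some $\bv$, then $\x$ is a $2\mu$-KKT point.
\end{lemma}
\begin{proof}
The vector $\bs=\nabla f(\x)+\A^\top\bv$ satisfies $\zero\le\X\bs\le2\mu\be$, and hence also $\bs\ge\zero$.
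\end{proof}

\subsection{Assumptions}

Fix $\gamma\in(0,1)$, and for $\x\in\Omega^\circ$ let $U(\x)=\{\bu:\A\X\bu=\zero,\ \|\bu\|\le\gamma\}$. Note that $\x+\X\bu\in\Omega^\circ$ for every $\bu\in U(\x)$. We use the smoothness assumption of~\cite{SZHLY}.

\begin{assumption}
\label{as:grad}
The function $f$ is twice differentiable on $\Omega^\circ$, and for all $\x\in\Omega^\circ$ and $\bu,\bu'\in U(\x)$,
\[
\|\X(\nabla f(\x+\X\bu)-\nabla f(\x+\X\bu'))\|\le l\|\bu-\bu'\|.
\]
\end{assumption}

Throughout, $0<\varepsilon\le\min\{\gamma,1/2\}$ and $L=l+1$.

\subsection{Potential function and starting point}

For $0<\mu\le\varepsilon$, let $\phi_\mu(\x)=f(\x)-\mu\sum_i\ln x_i$, and write $\phi=\phi_\varepsilon$. The vector in Lemma~\ref{lem:cert} is then $\X(\nabla\phi_\mu(\x)+\A^\top\bv)$. Integrating Assumption~\ref{as:grad} along a segment, and using $-\ln(1+s)\le-s+s^2$ for $|s|\le1/2$, gives
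\begin{equation}
\label{eq:quad}
\phi_\mu(\x+\X\bu)-\phi_\mu(\x)\le\nabla\phi_\mu(\x)^\top\X\bu+\Big(\frac l2+\mu\Big)\|\bu\|^2
\qquad\text{for }\bu\in U(\x),\ \|\bu\|\le\tfrac12 .
\end{equation}

As in~\cite{HLY,SZHLY}, we start from an approximate analytic center $\x_0\in\Omega^\circ$. This means that there is a constant $C_0\ge0$ with $\sum_i\ln x_i\le\sum_i\ln x_{0,i}+C_0$ for all $\x\in\Omega^\circ$. Put $\Delta=f(\x_0)-f^*$ and $D=\Delta+C_0\varepsilon$. Then every $\x\in\Omega^\circ$ satisfies
\begin{equation}
\label{eq:budget}
0\le f(\x)-f^*\le D-\big(\phi_\mu(\x_0)-\phi_\mu(\x)\big).
\end{equation}
In particular, the potential can fall by at most $D$.

\section{First-order IPTR Algorithm with a Coarse Scaling}
\label{sec:first}

Along with the iterate $\x_t$, we keep a vector $\xb_t$ such that
\begin{equation}
\label{eq:inv}
\tfrac12\xb_t\le\x_t\le\tfrac32\xb_t .
\end{equation}
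We also keep the inverse of $\K_t=\A\Xb_t^2\A^\top$. The orthogonal projector onto $\ker(\A\Xb_t)$ is
\[
\Pb_t=\I-\Xb_t\A^\top\K_t^{-1}\A\Xb_t .
\]
Applying it to a vector, one factor at a time, costs $\cO(nm)$. The step of Algorithm~\ref{alg:main} is the exact minimizer of $\nabla\phi(\x_t)^\top\Xb_t\bd$ subject to $\A\Xb_t\bd=\zero$ and $\|\bd\|\le\beta$. Line~\ref{line:refresh} enforces~\eqref{eq:inv}.

\begin{algorithm}[htb]
\caption{First-order IPTR with a Coarse Scaling}
\label{alg:main}
$\beta\leftarrow\varepsilon/(8L)$ and $\xb_0\leftarrow\x_0$\;
\For{$t=0,1,2,\ldots$}{
$\bg_t\leftarrow\Pb_t\Xb_t\nabla\phi(\x_t)$\;
\lIf{$\|\bg_t\|\le\varepsilon/2$}{\Return $\x_t$}
$\bd_t\leftarrow-\beta\bg_t/\|\bg_t\|$\;
$\x_{t+1}\leftarrow\x_t+\Xb_t\bd_t$ and $\xb_{t+1}\leftarrow\xb_t$\label{line:move}\;
Refresh every $i$ with $|x_{t+1,i}-\overline x_{t,i}|>\overline x_{t,i}/2$ by setting $\overline x_{t+1,i}\leftarrow x_{t+1,i}$\label{line:refresh}\;
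}
\end{algorithm}

\subsection{Rank-one updates of the scaling}
\label{sec:update}

We first bound the cost of the linear algebra by the length of the trajectory. The choice of directions plays no role here.

\begin{proposition}
\label{prop:count}
Let $\x_0,\ldots,\x_T>\zero$ be generated by Lines~\ref{line:move} and~\ref{line:refresh} from $\xb_0=\x_0$ and arbitrary vectors $\bd_t$. Put $\mathcal L=\sum_{t<T}\|\bd_t\|$. Then at most $4\mathcal L^2$ refreshes occur, and maintaining $\K_t^{-1}$ costs $\cO(nm^{\omega-1}+m^2\mathcal L^2)$ in total.
\end{proposition}
\begin{proof}
Suppose that coordinate $i$ is initialized or refreshed at time $s$, and is next refreshed at time $s'$. Then $\overline x_{t,i}=x_{s,i}$ for $s\le t<s'$, so
\[
\frac12<\frac{|x_{s',i}-x_{s,i}|}{x_{s,i}}\le\sum_{s\le t<s'}|d_{t,i}| .
\]
The number $N_i$ of refreshes of coordinate $i$ is therefore at most $2\sum_{t<T}|d_{t,i}|$. Since $N_i$ is an integer, the triangle inequality gives
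\[
\sum_iN_i\le\sum_iN_i^2\le4\Big\|\sum_{t<T}|\bd_t|\Big\|^2\le4\mathcal L^2 .
\]

Computing $\K_0^{-1}$ takes $\lceil n/m\rceil$ products of $m\times m$ matrices and one inversion, which cost $\cO(nm^{\omega-1})$. A refresh changes the current matrix $\K$ to $\K+c\,\ba\ba^\top$, where $c\in\R$ and $\ba$ is a column of $\A$. Both matrices are positive definite. Hence the Sherman--Morrison formula
\[
(\K+c\,\ba\ba^\top)^{-1}=\K^{-1}-\frac{c\,(\K^{-1}\ba)(\K^{-1}\ba)^\top}{1+c\,\ba^\top\K^{-1}\ba}
\]
applies, and it costs $\cO(m^2)$.
\end{proof}

\subsection{Decrease of the potential function}
\label{sec:descent}

Next we show that each step lowers the potential in proportion to its length.

\begin{proposition}
\label{prop:descent}
Let Assumption~\ref{as:grad} hold, and let $\x_t\in\Omega^\circ$ satisfy~\eqref{eq:inv}. If Algorithm~\ref{alg:main} returns $\x_t$, then $\x_t$ is a $2\varepsilon$-KKT point. Otherwise $\x_{t+1}\in\Omega^\circ$ and $\phi(\x_{t+1})\le\phi(\x_t)-\varepsilon\beta/4$.
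\end{proposition}
\begin{proof}
By the formula for $\Pb_t$, we have $\bg_t=\Xb_t(\nabla\phi(\x_t)+\A^\top\bv)$ for some $\bv$. If $\|\bg_t\|\le\varepsilon/2$, then~\eqref{eq:inv} gives $\|\X_t(\nabla\phi(\x_t)+\A^\top\bv)\|\le3\varepsilon/4$, and Lemma~\ref{lem:cert} applies.

Otherwise, put $\bu=\X_t^{-1}\Xb_t\bd_t$. Then $\A\X_t\bu=\zero$, and $\|\bu\|\le2\beta\le\min\{\gamma,1/2\}$ by~\eqref{eq:inv}. Hence $\x_{t+1}=\x_t+\X_t\bu\in\Omega^\circ$. Since $\Pb_t\bd_t=\bd_t$, the linear term in~\eqref{eq:quad} equals $\bg_t^\top\bd_t=-\beta\|\bg_t\|$. As $l/2+\varepsilon\le L/2$, we obtain
\[
\phi(\x_{t+1})-\phi(\x_t)\le-\frac{\varepsilon\beta}2+2L\beta^2=-\frac{\varepsilon\beta}4.\qedhere
\]
\end{proof}

Together, the two propositions give the main result.

\begin{theorem}
\label{thm:main}
Let Assumption~\ref{as:grad} hold and let $0<\varepsilon\le\min\{\gamma,1/2\}$. Algorithm~\ref{alg:main} stays strictly feasible and returns a $2\varepsilon$-KKT point after at most $1+32LD/\varepsilon^2$ gradient evaluations. This number is $\cO(L\Delta/\varepsilon^2)$ unless $f(\x_0)-f^*\le\varepsilon$ already holds. The running time is
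\[
\cO\Big(nm^{\omega-1}+\frac{nm\,LD+m^2D^2}{\varepsilon^2}\Big)=\cO\Big(nm^{\omega-1}+\frac{nm}{\varepsilon^2}\Big).
\]
\end{theorem}
\begin{proof}
If the algorithm takes $T$ steps, then Proposition~\ref{prop:descent} and~\eqref{eq:budget} give $T\varepsilon\beta/4\le D$. Therefore
\[
T\le\frac{32LD}{\varepsilon^2}\qquad\text{and}\qquad\mathcal L=T\beta\le\frac{4D}{\varepsilon}.
\]
So the algorithm stops, and its output is a $2\varepsilon$-KKT point. If $\Delta>\varepsilon$, then $D\le(1+C_0)\Delta$, which gives the second claim. Each iteration uses one gradient and $\cO(nm)$ operations apart from maintaining $\K_t^{-1}$. By Proposition~\ref{prop:count}, that maintenance costs $\cO(nm^{\omega-1}+m^2D^2/\varepsilon^2)$.
\end{proof}

\begin{remark}
If $f$ is concave, then~\eqref{eq:quad} holds with $l=0$ whenever $\A\X\bu=\zero$ and $\|\bu\|\le1/2$, without Assumption~\ref{as:grad}. Take $\beta=1/16$. Each step then changes $\phi$ by at most $-\varepsilon\beta/2+4\varepsilon\beta^2=-\varepsilon\beta/4$. The same proof gives at most $64D/\varepsilon$ steps and time $\cO(nm^{\omega-1}+nm/\varepsilon+m^2/\varepsilon^2)$, which sharpens the bound of~\cite[Theorem~3]{SZHLY}.
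\end{remark}

\subsection{The original step and update rule}
\label{sec:original}

For completeness, we now prove the guarantee for~\cite[Algorithm~1]{SZHLY} itself. No other section depends on this one. As in~\cite{SZHLY}, we assume here that $\omega\le5/2$ and that $\|\X\nabla\phi(\x)\|\le L_\phi$ on $\Omega^\circ$ for a constant $L_\phi$. We may take $L_\phi>\varepsilon$, since otherwise Lemma~\ref{lem:cert} certifies every point of $\Omega^\circ$.

The parameters are $L'=l+2\varepsilon+2$, $\beta=\varepsilon/L'$, and $\delta=\beta/(92L_\phi)<1/184$. Dropping the index $t$, an iteration computes
\[
\bg=\X\nabla\phi(\x),\qquad \bv=-(\A\Xb^2\A^\top)^{-1}\A\X\bg,\qquad \bw=\bg+\X^{-1}\Xb^2\A^\top\bv .
\]
It moves to $\x+\X\bu$, where $\bu=-\beta\bw/\|\bw\|$, or $\bu=\zero$ if $\bw=\zero$. If this lowers $\phi$ by less than $\varepsilon^2/(2L')$, it returns $\x$. The run is capped at $T=\lceil2L'(D-\varepsilon)/\varepsilon^2\rceil$ steps.\footnote{This is the value in the proof of~\cite[Theorem~1]{SZHLY}. The pseudocode there omits the factor $2$.} Since $\A\X\bw=\zero$ and $\beta\le\gamma$, the iterates stay in $\Omega^\circ$.

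The vector $\xb$ starts at $\x_0$ and follows the \texttt{SelectVector} rule of~\cite{LV}. Let $J=\lceil\log_2n\rceil$. At time $t$, all coordinates are refreshed if $2^J\mid t$. Otherwise, coordinate $i$ is refreshed if $|\ln x_{t,i}-\ln x_{t-2^j,i}|\ge\delta/(2J)$ for some $j\ge0$ with $2^j\mid t$.

\begin{theorem}[{\cite[Theorem~1]{SZHLY}}]
\label{thm:original}
Under Assumption~\ref{as:grad} and the conditions above, this algorithm finds a $2\varepsilon$-KKT point or a point with $f(\x)-f^*\le\varepsilon$. It does so within $\cO(L\Delta/\varepsilon^2)$ gradient evaluations and in time $\tO(nm^{\omega-1}+nmT)=\tO(nm^{\omega-1}+nm/\varepsilon^2)$.
\end{theorem}

The descent part of the proof below replaces Lemma~5 and Proposition~4 of~\cite{SZHLY}. The other two parts condense arguments from~\cite{LV,SZHLY}.

\begin{proof}
\emph{Accuracy.} The time since the last refresh of coordinate $i$ splits into at most $2J$ intervals $[k-2^j,k]$ with $2^j\mid k$ and $j<J$. Across each of them, $\ln x_i$ changed by less than $\delta/(2J)$. Hence $\|\ln\xb-\ln\x\|_\infty\le\delta$, and $\M=\X^{-2}\Xb^2$ satisfies $\|\M-\I\|\le e^{2\delta}-1\le3\delta\le1/2$.

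\emph{Descent.} Put $\bz=\X\A^\top\bv$ and $\bp=\bg+\bz$, so that $\bw=\bg+\M\bz$. From $\A\X\bw=\zero$ we get $\bz^\top\bw=0$, and so
\[
\tfrac12\|\bz\|^2\le\bz^\top\M\bz=-\bz^\top\bg\le L_\phi\|\bz\| .
\]
Thus $\|\bp-\bw\|\le3\delta\|\bz\|\le6\delta L_\phi\le\beta/2$. If $\x$ is not a $2\varepsilon$-KKT point, then $\|\bp\|>\varepsilon$ by Lemma~\ref{lem:cert}, so $\|\bw\|>\varepsilon-\beta/2>0$. In that case
\[
\bg^\top\bu=\bp^\top\bu\le-\beta\|\bw\|+\beta^2/2\le-\varepsilon\beta+\beta^2 .
\]
By~\eqref{eq:quad}, the potential falls by at least $\varepsilon\beta-L'\beta^2/2=\varepsilon^2/(2L')$. So the algorithm stops early only at a $2\varepsilon$-KKT point. If it completes $T$ steps, then~\eqref{eq:budget} gives $f(\x_T)-f^*\le\varepsilon$. Also, $T=\cO(L\Delta/\varepsilon^2)$ unless $\x_0$ is already $\varepsilon$-optimal.

\emph{Cost.} Let $\nu_t$ be the largest power of two dividing $t$, and let $q_t$ be the number of refreshes at time $t$. Each step moves $\ln\x$ by at most $2\beta$ in norm, so level $j$ selects at most $(2^{j+2}J\beta/\delta)^2$ coordinates. A full refresh has $q_t=n\le\nu_t$. In both cases $\sqrt{q_t}=\cO(J\nu_t)$, because $\beta/\delta$ is constant.

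For $q\le m$, the Woodbury formula evaluated in $q\times q$ blocks performs $q$ refreshes in time $\cO(m^2q^{\omega-2})=\cO(m^2\sqrt q)$. For $m<q\le n$, processing them in groups of $m$ costs $\cO(qm^{3/2})$. Both bounds are $\cO(nm\sqrt q)$. Finally, $\sum_{t\le T}\nu_t\le T(1+\log_2T)$, so all updates together cost $\tO(nmT)$. The first inverse costs $\cO(nm^{\omega-1})$, and the remaining work is $\tO(nm)$ per step.
\end{proof}

\section{Second-Order KKT Points with One Matrix Inversion}
\label{sec:second}

Proposition~\ref{prop:count} allows arbitrary directions, so it also covers steps along negative curvature. There will be $\cO(\varepsilon^{-3/2})$ such steps, each of length $\cO(\sqrt\varepsilon)$. The trajectory therefore still has length $\cO(1/\varepsilon)$. We add the second smoothness assumption of~\cite{SZHLY}.

\begin{assumption}
\label{as:hess}
For all $\x\in\Omega^\circ$ and $\bu,\bu'\in U(\x)$,
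\[
\|\X(\nabla^2f(\x+\X\bu)-\nabla^2f(\x+\X\bu'))\X\|\le\rho\|\bu-\bu'\| .
\]
\end{assumption}

By enlarging $\rho$, we may assume $\rho\ge1/\gamma$. Taking $\theta_i=\sqrt\varepsilon/x_i^2$ shows that a $2\varepsilon$-KKT point is a $(2\varepsilon,\sqrt\varepsilon)$-KKT2 point whenever
\begin{equation}
\label{eq:curv}
\bu^\top\X\nabla^2f(\x)\X\bu\ge-\sqrt\varepsilon\,\|\bu\|^2\qquad\text{for all }\bu\in\ker(\A\X).
\end{equation}

\subsection{Negative curvature finding in the coarse scaling}

Algorithm~\ref{alg:ncf} is the finite-difference power method of~\cite{ZL,SZHLY} with two changes. It uses the stored projector $\Pb$, and it tests a direction before returning it. Its starting vector is obtained by applying $\Pb$ to a standard Gaussian vector and normalizing.

\begin{algorithm}[htb]
\caption{Negative Curvature Finding$(\x,\xb,p)$}
\label{alg:ncf}
$\sigma\leftarrow\sqrt\varepsilon/(9L)$, $a\leftarrow p/\sqrt n$, $r\leftarrow\sigma a/(32\rho)$\;
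Draw $\by$ uniformly from the unit sphere of $\ker(\A\Xb)$\;
\For{$k=1,\ldots,\lceil(32/\sigma)\ln(2/a)\rceil$}{
$\bz\leftarrow\by-\frac1{4Lr}\Pb\,\Xb\big(\nabla f(\x+r\Xb\by)-\nabla f(\x)\big)$\;
\lIf{$\by^\top\bz\ge1+\sigma/3$}{\Return $\by$}
\lIf{$\bz\ne\zero$}{$\by\leftarrow\bz/\|\bz\|$}
}
\Return ``none''\;
\end{algorithm}

\begin{proposition}
\label{prop:ncf}
Let Assumptions~\ref{as:grad} and~\ref{as:hess} hold, let $\x\in\Omega^\circ$ and $\xb$ satisfy~\eqref{eq:inv}, and let $0<p<1$. Any vector returned by Algorithm~\ref{alg:ncf} is a unit vector $\by\in\ker(\A\Xb)$ with $\by^\top\Xb\nabla^2f(\x)\Xb\by\le-\sqrt\varepsilon/9$. If~\eqref{eq:curv} fails, then a vector is returned with probability at least $1-p$.
\end{proposition}
\begin{proof}
All iterates $\by$ lie in $V=\ker(\A\Xb)$. On $V$, consider the symmetric operator $\G=\I-\Pb\,\Xb\nabla^2f(\x)\Xb/(4L)$. The map $\by\mapsto\bu=\X^{-1}\Xb\by$ takes $V$ onto $\ker(\A\X)$. For a unit vector $\by\in V$, we have
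\[
\tfrac23\le\|\bu\|\le2\qquad\text{and}\qquad\by^\top\G\by=1-\frac{\bu^\top\X\nabla^2f(\x)\X\bu}{4L}.
\]
Assumption~\ref{as:grad} bounds the numerator by $l\|\bu\|^2\le4L$, so $\G\succeq0$. Since $r\bu\in U(\x)$, Assumption~\ref{as:hess} gives
\begin{equation}
\label{eq:fd}
\|\bz-\G\by\|\le\frac{\|\Xb\X^{-1}\|}{4Lr}\cdot\frac\rho2\|r\bu\|^2\le\rho r=\frac{\sigma a}{32}.
\end{equation}
A returned vector thus satisfies $\by^\top\G\by\ge1+\sigma/4$. As $L\sigma=\sqrt\varepsilon/9$, this is the first claim.

Suppose that~\eqref{eq:curv} fails. Since $\|\bu\|\ge2/3$, the largest eigenvalue $\Lambda$ of $\G$ is at least $1+\sigma$. Let $\bq$ be a unit eigenvector for $\Lambda$, and track $\alpha=|\bq^\top\by|$. A fixed coordinate of a uniform unit vector in dimension at most $n$ lies in $(-a,a)$ with probability at most $a\sqrt n$. So initially $\alpha\ge a$ with probability at least $1-p$.

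In a round that does not return, \eqref{eq:fd} gives $\by^\top\G\by\le1+\sigma/2$. Hence
\[
\|\G\by\|^2\le\Lambda\,\by^\top\G\by\le\Lambda^2\,\frac{1+\sigma/2}{1+\sigma}\le\Lambda^2\Big(1-\frac\sigma8\Big)^2 .
\]
If $\alpha\ge a$, then by~\eqref{eq:fd} the next value of $\alpha$ is
\[
\frac{|\bq^\top\bz|}{\|\bz\|}\ge\frac{\Lambda\alpha(1-\sigma/32)}{\Lambda(1-3\sigma/32)}\ge\Big(1+\frac\sigma{16}\Big)\alpha\ge e^{\sigma/32}\alpha .
\]
If no round returned, the final value of $\alpha$ would be at least $2$, which is impossible.
\end{proof}

\subsection{First-order IPTR with negative-curvature steps}

Fix a failure probability $\zeta\in(0,1)$, and put $\mu=\varepsilon/288$ and $\tau=\sqrt\varepsilon/(96\rho)$. Run Algorithm~\ref{alg:main} with $\mu$ in place of $\varepsilon$, and make one change. When its stopping test holds for the $j$th time, call Algorithm~\ref{alg:ncf} with the original $\varepsilon$ and with $p=\zeta/(2j^2)$. If the answer is ``none'', return $\x_t$. If it is a vector $\by$, set $\bd_t=\pm\tau\by$ with the sign chosen so that $\bg_t^\top\bd_t\le0$, and continue at Line~\ref{line:move}.

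\begin{theorem}
\label{thm:second}
Let Assumptions~\ref{as:grad} and~\ref{as:hess} hold and let $0<\varepsilon\le\min\{\gamma,1/2\}$. With probability at least $1-\zeta$, this method returns a $(2\varepsilon,\sqrt\varepsilon)$-KKT2 point. It always stops within $\tO(L\rho^2(\Delta+\varepsilon)/\varepsilon^2)$ gradient evaluations and in time $\tO(nm^{\omega-1}+nm/\varepsilon^2)$.
\end{theorem}
\begin{proof}
For a negative-curvature step, $\bu=\X_t^{-1}\Xb_t\bd_t$ satisfies $\A\X_t\bu=\zero$ and $\|\bu\|\le2\tau\le\min\{\gamma,1/2\}$. So the step is strictly feasible. Apply the cubic Taylor bound from Assumption~\ref{as:hess} to $f$, and bound the barrier as in~\eqref{eq:quad}. With Proposition~\ref{prop:ncf}, this gives
\begin{align*}
\phi_\mu(\x_{t+1})-\phi_\mu(\x_t)
&\le\bg_t^\top\bd_t+\tfrac12\bd_t^\top\Xb_t\nabla^2f(\x_t)\Xb_t\bd_t+\tfrac\rho6\|\bu\|^3+\mu\|\bu\|^2\\
&\le\tau^2\Big(-\frac{\sqrt\varepsilon}{18}+\frac{4\rho\tau}3+4\mu\Big)\le-\frac{\tau^2\sqrt\varepsilon}{36}.
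\end{align*}
The ordinary steps lower the same potential, by Proposition~\ref{prop:descent}. Hence~\eqref{eq:budget} allows at most $32LD/\mu^2$ ordinary steps and at most $S=36D/(\tau^2\sqrt\varepsilon)=\cO(\rho^2D/\varepsilon^{3/2})$ negative-curvature steps. The total length is
\[
\mathcal L\le4D/\mu+S\tau=\cO(\rho D/\varepsilon).
\]

There are at most $S+1$ calls to Algorithm~\ref{alg:ncf}, and each uses $\tO(L/\sqrt\varepsilon)$ gradients. This proves the bound on gradient evaluations. Each evaluation comes with $\cO(nm)$ operations. By Proposition~\ref{prop:count}, maintaining the inverse costs $\cO(nm^{\omega-1}+m^2\rho^2D^2/\varepsilon^2)$, which proves the time bound.

The output has passed the stopping test, so it is a $2\mu$-KKT point and hence a $2\varepsilon$-KKT point. By Proposition~\ref{prop:ncf} and a union bound over the calls, it violates~\eqref{eq:curv} with probability at most $\sum_j\zeta/(2j^2)<\zeta$.
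\end{proof}

\section{Conclusion}

The decrease of the potential bounds both the number of IPTR steps and the length of the trajectory. Once the subproblem is posed in the stored scaling, the square of that length bounds the number of rank-one updates. This gives the running time of~\cite{SZHLY} with one matrix inversion, for first-order and second-order KKT points alike. Two questions remain.
\begin{itemize}
\item The update cost in Theorem~\ref{thm:main} is independent of $L_\phi$ but quadratic in $D$. The cost in Theorem~\ref{thm:original} is nearly linear in $D$ but depends on $L_\phi$. Can rank-one updates alone achieve both advantages?
\item Our analysis, like that of~\cite{SZHLY}, assumes exact arithmetic. How often must the inverse be recomputed in finite precision?
\end{itemize}

\end{document}
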